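\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir,booktabs}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lto}{\multimap}
\newcommand{\id}{\mathit{id}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\unit}{\mathsf{unit}}
\newcommand{\letin}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\sample}[3]{\mathsf{sample}\ #1\ \mathsf{as}\ #2\ \mathsf{in}\ #3}

\begin{document}

\title{A Short Proof of Compositionality for Markov Kernels and Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Compositionality}
\institute{}
\maketitle

\begin{abstract}
Azevedo de Amorim's two-level calculus combines programming with Markov kernels and programming with linear operators. Its central theorem says that, in every categorical model, substitution denotes composition. The existing argument makes two passes over the typing rules, one for types and one for denotations.

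We observe that all six term constructors are instances of one rule with one semantic clause. Both statements then follow from a single induction, whose only inductive case is a chain of three equalities. The argument uses none of the axioms of Markov categories or of lax monoidal functors.

We also give short constructions of the discrete and continuous models, and correct a fullness claim about the discrete one.
\end{abstract}

\section{Introduction}

A probabilistic program can be read as a kernel, which takes a value to a distribution, or as an operator, which takes a distribution to a distribution. The first reading makes it easy to reuse a sampled value. The second makes it easy to interpret higher-order functions.

Azevedo de Amorim~\cite{source} brought the two together in a calculus with a kernel language MK, a linear $\lambda$-calculus LL, and a $\mathsf{sample}$ construct that runs MK programs inside LL. A model is a lax monoidal functor from a Markov category to a symmetric monoidal closed category.

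\subsubsection*{Substitution and Compositionality}
The design of $\mathsf{sample}$ is dictated by substitution, which fails for the naive rule embedding MK in LL. No result in~\cite{source} is labelled as the main one. We take it to be the theorem that justifies this design and its semantics: substitution preserves typing and is interpreted by composition in every model~\cite[Theorems 3 and 7]{source}. The two halves are established there by separate inductions over a system of seven rules.

\subsubsection*{Our Work: One Rule for All Constructors}
Every LL constructor is interpreted in the same way: curry the variables it binds, tensor the arguments, and postcompose with a fixed morphism. Substitution acts at the other end, by precomposition, so it never meets the morphism that tells one constructor from another. For $\mathsf{sample}$, that morphism contains the whole kernel language. There is therefore no need to distinguish cases. The device of treating binders as constants applied to abstractions goes back to Church~\cite{church}; what we add is its application to this calculus.

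Our contributions are:
\begin{itemize}
\item[$\bullet$] We present the calculus by a variable axiom and one rule. (\S\ref{sec:syntax})
\item[$\bullet$] We prove both halves of the main theorem at once, under weaker hypotheses. (\S\ref{sec:sem})
\item[$\bullet$] We construct the two probabilistic models, one from a pair of inclusions and the other by evaluating on distributions. (\S\ref{sec:models})
\item[$\bullet$] We note that the theorem covers effects that do not form Markov categories. (\S\ref{sec:beyond})
\end{itemize}
No result of~\cite{source} is used in our proofs.

\section{Mathematical Preliminaries}

We write $f;g$ for the composite that applies $f$ first.

\subsection*{Markov Categories}
A Markov category $(\cat K,\times,1)$ is a symmetric monoidal category with terminal unit whose objects carry commutative comonoids compatible with $\times$. We use two examples~\cite{fritz}. The category $\cat{CountStoch}$ consists of countable sets and nonnegative matrices whose rows sum to $1$, with the Kronecker product. The category $\cat{Kern}$ consists of measurable spaces and Markov kernels, with the product given pointwise by product measures.

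\subsection*{Linear Logic and Monoidal Categories}
Let $(\cat C,\otimes,I,\lto)$ be symmetric monoidal closed, with currying $\cur:\cat C(X\otimes Y,Z)\cong\cat C(X,Y\lto Z)$ and evaluation $\ev$. The adjunction gives
\begin{align}
(\cur f\otimes\id);\ev&=f, \label{eq:beta}\\
\cur\big((g\otimes\id);f\big)&=g;\cur f. \label{eq:nat}
\end{align}
By Mac Lane's coherence theorem~\cite{maclane}, any two orderings and bracketings of the tensor of a finite indexed family are related by a unique canonical isomorphism, natural in the factors. As in~\cite{source}, we leave these isomorphisms implicit.

A functor $\M:\cat K\to\cat C$ is \emph{lax monoidal} if it comes with $\epsilon:I\to\M1$ and a natural $\mu:\M X\otimes\M Y\to\M(X\times Y)$ compatible with the associators and unitors. It is \emph{symmetric} if $\mu$ is also compatible with the symmetries. We write
\[
\mu^n:\M X_1\otimes\dots\otimes\M X_n\to\M(X_1\times\dots\times X_n)
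\]
for the iterate of $\mu$, with $\mu^0=\epsilon$ and $\mu^1=\id$.

\section{Syntax}\label{sec:syntax}

\subsection{The Two Languages}
The types and terms of MK and LL are, respectively,
\begin{align*}
\tau&::=1\mid\tau\times\tau,\\
N&::=x\mid\unit\mid\letin xNN\mid(N,N)\mid\pi_1N\mid\pi_2N\mid f(N),\\[3pt]
A,B,C&::=1\mid\M\tau\mid A\otimes B\mid A\lto B,\\
t,u&::=x\mid\unit\mid t\otimes u\mid\lambda x.\,t\mid t\,u\mid\letin{x\otimes y}tu\\
&\qquad\mid\sample{t_1,\dots,t_n}{x_1,\dots,x_n}N.
\end{align*}
Here $f$ ranges over primitives, and base types may be added. MK is simply typed, with unrestricted use of variables; its rules play no part below. The rules of LL and their denotations are reproduced in Appendix~\ref{app:rules}.

An LL context is a finite set of typed variables, and a comma denotes disjoint union. We identify a well-typed term with its derivation, up to renaming of bound variables.

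\subsection{A Single Rule}
An \emph{operation} $o$ has a result type $B$ and $n\ge0$ arguments. Its $i$th argument has a type $B_i$ and binds a list $\Theta_i$ of typed variables. Terms are formed by
\begin{mathpar}
\inferrule*[right=Axiom]{ }{x:A\vdash x:A}
\and
\inferrule*[right=Op]{\Gamma_i,\Theta_i\vdash t_i:B_i\quad(1\le i\le n)}
{\Gamma_1,\dots,\Gamma_n\vdash o(\Theta_1.t_1,\dots,\Theta_n.t_n):B}
\end{mathpar}
The six remaining rules of LL are exactly \textsc{Op} for the operations below. Bound variables are shown in parentheses.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
Constructor & Arguments & Result\\
\midrule
$\unit$ & none & $1$\\
$t\otimes u$ & $t:A$,\quad $u:B$ & $A\otimes B$\\
$\lambda x.\,t$ & $(x:A).\,t:B$ & $A\lto B$\\
$t\,u$ & $t:A\lto B$,\quad $u:A$ & $B$\\
$\letin{x\otimes y}tu$ & $(x:A,y:B).\,u:C$,\quad $t:A\otimes B$ & $C$\\
$\sample{\vec t}{\vec x}N$ & $t_1:\M\tau_1,\ \dots,\ t_n:\M\tau_n$ & $\M\tau$\\
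\bottomrule
\end{tabular}
\end{center}
The last row gives one operation for each MK judgement $x_1:\tau_1,\dots,x_n:\tau_n\vdash N:\tau$. We can regard $N$ as part of the name of the operation because it contains no LL variable, so LL substitution leaves it unchanged.

\begin{definition}
A \emph{substitution} $\sigma:\Delta\to\Gamma$ is a family of terms $\Delta_x\vdash\sigma_x:A$, one for each $(x:A)\in\Gamma$, where $\Delta$ is the disjoint union of the $\Delta_x$. We write $t\sigma$ for the simultaneous, capture-avoiding replacement of each $x$ in $t$ by $\sigma_x$.
\end{definition}

\section{Categorical Semantics}\label{sec:sem}

Fix a model $\M:\cat K\to\cat C$. An MK judgement denotes a morphism $\sem N:\sem{\tau_1}\times\dots\times\sem{\tau_n}\to\sem\tau$ of $\cat K$, and we need to know nothing more about it. LL types are interpreted by $I$, $\otimes$, $\lto$ and $\sem{\M\tau}=\M\sem\tau$. A context denotes the tensor of its types, and a substitution denotes
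\[
\sem\sigma=\textstyle\bigotimes_{x\in\Gamma}\sem{\sigma_x}:\sem\Delta\to\sem\Gamma .
\]
For $f:X\otimes\sem\Theta\to Z$, let $\cur_\Theta f$ be $\cur f:X\to(\sem\Theta\lto Z)$ if $\Theta$ is nonempty, and $f:X\to Z$ itself otherwise. Equation~\eqref{eq:nat} holds for $\cur_\Theta$ in both cases.

\begin{lemma}\label{lem:clause}
Each operation $o$ of LL has a morphism $k_o$, independent of its argument terms and their contexts $\Gamma_i$, such that
\begin{equation}\label{eq:op}
\sem{o(\Theta_1.t_1,\dots,\Theta_n.t_n)}
=\Big(\bigotimes_i\cur_{\Theta_i}\sem{t_i}\Big);k_o .
\end{equation}
\end{lemma}
\begin{proof}
Take $k_o=\id$ for unit, tensor and abstraction, $k_o=\ev$ for application and $\mathsf{let}$, and $k_o=\mu^n;\M\sem N$ for $\mathsf{sample}$. Then \eqref{eq:op} is literally the defining clause in Appendix~\ref{app:rules}, except for $\mathsf{let}$. There $(\cur\sem u\otimes\sem t);\ev=(\id\otimes\sem t);\sem u$ by~\eqref{eq:beta}. \qed
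\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
If $\Gamma\vdash t:B$ and $\sigma:\Delta\to\Gamma$, then
\[
\Delta\vdash t\sigma:B\qquad\text{and}\qquad\sem{t\sigma}=\sem\sigma;\sem t .
\]
\end{theorem}
\begin{proof}
We use induction on $t$. If $t=x$, then $t\sigma=\sigma_x$, $\sem\sigma=\sem{\sigma_x}$ and $\sem t=\id$.

Otherwise $t=o(\Theta_1.t_1,\dots,\Theta_n.t_n)$, with the $\Theta_i$ chosen disjoint from $\Delta$. The partition $\Gamma=\Gamma_1,\dots,\Gamma_n$ splits $\sigma$ into substitutions $\sigma_i:\Delta_i\to\Gamma_i$, with $\Delta=\Delta_1,\dots,\Delta_n$ and $\sem\sigma=\bigotimes_i\sem{\sigma_i}$. Extend $\sigma_i$ to $\sigma_i^+:\Delta_i,\Theta_i\to\Gamma_i,\Theta_i$ by fixing the variables of $\Theta_i$. Then $\sem{\sigma_i^+}=\sem{\sigma_i}\otimes\id$ and
\[
t\sigma=o(\Theta_1.t_1\sigma_1^+,\dots,\Theta_n.t_n\sigma_n^+).
\]
The induction hypothesis gives $\Delta_i,\Theta_i\vdash t_i\sigma_i^+:B_i$, so \textsc{Op} gives $\Delta\vdash t\sigma:B$. Finally,
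\begin{align*}
\sem{t\sigma}
&=\Big(\bigotimes_i\cur_{\Theta_i}\big((\sem{\sigma_i}\otimes\id);\sem{t_i}\big)\Big);k_o
&&\text{by \eqref{eq:op} and induction}\\
&=\Big(\bigotimes_i\big(\sem{\sigma_i};\cur_{\Theta_i}\sem{t_i}\big)\Big);k_o
&&\text{by \eqref{eq:nat}}\\
&=\sem\sigma;\sem t
&&\text{by functoriality of $\otimes$ and \eqref{eq:op}.}
\end{align*}
\qed
\end{proof}

The equation is Theorem~7 of~\cite{source}.\footnote{The last factor is misprinted there. The well-typed reading is $\sem{x_1:A_1,\dots,x_n:A_n\vdash t:B}$.} Substituting for one variable and fixing the others gives Theorem~3 of~\cite{source} and the soundness of its rule \textsc{Subst}:

\begin{corollary}
If $\Gamma,x:A\vdash t:B$ and $\Delta\vdash u:A$, then $\Gamma,\Delta\vdash t\{u/x\}:B$ and $\sem{t\{u/x\}}=(\id\otimes\sem u);\sem t$. In particular, $\sem{u_1}=\sem{u_2}$ implies $\sem{t\{u_1/x\}}=\sem{t\{u_2/x\}}$.
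\end{corollary}

\begin{remark}\label{rem:general}
The proof uses no property of $k_o$. Theorem~\ref{th:main} therefore holds for any set of operations, any objects $\sem{\M\tau}$ and any morphisms $k_o$ of the right types. Functoriality of $\M$ matters for a different purpose, the equations between $\mathsf{sample}$ terms in~\cite[\S4]{source}. Their proofs are already immediate, and we do not repeat them.
\end{remark}

\section{Concrete Models}\label{sec:models}

The other principal results of~\cite{source} exhibit two probabilistic models. Theorem~\ref{th:main} does not depend on them, but they too have short proofs. As in~\cite{source}, the categories involved are taken from the literature, and the task is to construct the functors.

\subsection{Discrete Probability}
For a countable set $X$ and $P\subseteq\R_{\ge0}^X$, put
\[
P^\perp=\{w\in\R_{\ge0}^X\mid\textstyle\sum_xv_xw_x\le1\text{ for all }v\in P\}.
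\]
The operation $P\mapsto P^{\perp\perp}$ is monotone and idempotent. The pair $(X,P)$ is a \emph{probabilistic coherence space} if $P=P^{\perp\perp}$, each coordinate is bounded on $P$, and $P$ contains a positive multiple of each unit vector $\delta_x$.

These spaces form a symmetric monoidal closed category $\cat{PCoh}$~\cite{pcoh}. A morphism $(X,P)\to(Y,Q)$ is a nonnegative matrix $f$ with $vf\in Q$ for all $v\in P$. The unit is $(\{*\},[0,1])$, and
\[
(X,P)\otimes(Y,Q)=\big(X\times Y,\{v\otimes w\mid v\in P,\ w\in Q\}^{\perp\perp}\big),
\]
where $(v\otimes w)_{(x,y)}=v_xw_y$. Identities, composites, tensors of morphisms and structural isomorphisms are given by the same matrix formulas as in $\cat{CountStoch}$.

\begin{theorem}\label{th:disc}
Let $S_X=\{v\in\R_{\ge0}^X\mid\sum_xv_x\le1\}$. Then $\M X=(X,S_X)$ and $\M f=f$ define a faithful, strict symmetric monoidal functor $\cat{CountStoch}\to\cat{PCoh}$. The morphisms $\M X\to\M Y$ are exactly the nonnegative matrices whose rows sum to at most $1$.
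\end{theorem}
\begin{proof}
Let $D_X=\{\delta_x\mid x\in X\}$. Then $D_X^\perp=[0,1]^X$, whose largest element is the constant $1$, so $D_X^{\perp\perp}=S_X$. Hence $\M X$ is a probabilistic coherence space. Applying $(-)^{\perp\perp}$ to
\[
D_{X\times Y}\ \subseteq\ \{v\otimes w\mid v\in S_X,\ w\in S_Y\}\ \subseteq\ S_{X\times Y}
\]
turns both ends into $S_{X\times Y}$. Thus $\M X\otimes\M Y=\M(X\times Y)$, and also $\M1=I$.

A morphism $f:\M X\to\M Y$ has rows $\delta_xf\in S_Y$. Conversely, if all rows are in $S_Y$, then $\sum_y(vf)_y\le\sum_xv_x\le1$ for $v\in S_X$. So $\M$ is well defined. Being the identity on matrices, it is faithful and preserves all the remaining structure. \qed
\end{proof}

This gives Theorems~9 and~10 of~\cite{source}, with the displayed inclusions in place of its three lemmas on polars.

\begin{remark}
Theorem~11 of~\cite{source} states that $\M$ is full. This fails as stated, since the zero matrix $\M1\to\M1$ is not stochastic. By Theorem~\ref{th:disc}, fullness holds once $\M$ is extended to substochastic matrices.
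\end{remark}

\subsection{Continuous Probability}
The category $\cat{RoBan}$ has regularly ordered Banach spaces as objects and differences of positive linear maps as morphisms. We use the following facts~\cite[\S II of the arXiv version]{roban}.
\begin{enumerate}
\item It is symmetric monoidal closed with unit $\R$, and its morphisms are bounded. Its tensor is a completion of the algebraic tensor, with $(v,w)\mapsto v\otimes w$ bounded. Tensors of morphisms and structural isomorphisms act on pure tensors in the usual way.
\item A positive bilinear map $V\times W\to Z$ induces a morphism $V\otimes W\to Z$.
\item The space $\M X$ of finite signed measures on $X$, with the setwise order and the total variation norm, is an object.
\end{enumerate}

\begin{theorem}[{cf.~\cite[Theorem 12]{source}}]\label{th:cont}
The formulas
\[
\M f(m)=\int f(x,-)\,m(dx),\qquad\mu(m\otimes m')=m\times m',\qquad\epsilon(r)=r\delta_*
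\]
define a faithful, lax symmetric monoidal functor $\cat{Kern}\to\cat{RoBan}$.
\end{theorem}
\begin{proof}
The maps $\M f$ and $\epsilon$ are positive and linear, and the product of measures is positive and bilinear. So all three formulas define morphisms.

Probability measures span $\M X$, by the Jordan decomposition. By fact~1, it thus suffices to test each required equation on tensors of probability measures $p,q,r$ and $1\in\R$. But a probability measure is a kernel $1\to X$, and on such kernels our three maps are the operations of $\cat{Kern}$ itself:
\[
\M f(p)=p;f,\qquad\mu(p\otimes q)=p\times q,\qquad\epsilon(1)=\id_1 .
\]
The required equations therefore become
\begin{align*}
&\text{functoriality:}&&p;\id=p,\quad p;(f;g)=(p;f);g,\\
&\text{naturality of $\mu$:}&&(p;f)\times(q;g)=(p\times q);(f\times g),\\
&\text{associativity:}&&((p\times q)\times r);\alpha=p\times(q\times r),\\
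&\text{units:}&&(\id_1\times p);\lambda=p=(p\times\id_1);\rho,\\
&\text{symmetry:}&&(p\times q);\mathsf{swap}=q\times p.
\end{align*}
These hold in every symmetric monoidal category, and so in $\cat{Kern}$. Faithfulness follows from $\M f(\delta_x)=f(x,-)$. \qed
\end{proof}

The original proof also tests the coherence diagrams on pure tensors. Restricting further to probability measures settles functoriality and naturality in the same step, with no calculation of integrals.

\section{Beyond Probability}\label{sec:beyond}

In~\cite[\S6]{source}, the calculus is also interpreted using the inclusion of the Kleisli category of a commutative monad into its category of algebras. We do not revisit the construction of those models. By Remark~\ref{rem:general}, Theorem~\ref{th:main} holds in each of them.

The weaker hypotheses are useful here. The Kleisli category of the powerset monad is not a Markov category, since there are two relations $1\to1$. Our proof applies to it unchanged. Adding choice and failure to MK merely adds operations to the last row of the table in \S\ref{sec:syntax}.

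\section{Related Work}

\subsubsection*{Semantics of Linear Calculi}
The closest proof is the one in~\cite[Appendix D]{source}. It already uses functoriality of $\otimes$ and naturality of currying, and it notes that several cases are analogous. Lemma~\ref{lem:clause} turns those analogies into one formula that also covers the binders. The principle that typing rules denote transformations natural in the context is due to Benton, Bierman, de Paiva and Hyland~\cite{bbph}. Dahlqvist and Neves~\cite{dn} treat non-binding operation symbols by one clause, with separate clauses for the connectives. Azevedo de Amorim and Hsu~\cite{ah} develop a related two-level calculus for separated effects.

\subsubsection*{Syntax with Binding}
Church's treatment of binders~\cite{church} underlies higher-order abstract syntax~\cite{hoas}. The rule \textsc{Op} is a typed, linear binding signature, in the tradition of Fiore, Plotkin and Turi~\cite{fpt} and Tanaka~\cite{tanaka}. Wood and Atkey~\cite{wa} and Fiore and Ranchod~\cite{fr} give general theories of substructural substitution. We borrow the idea of a generic constructor from this line of work. We need none of its machinery, because a closed category already represents each binding operation by a single morphism.

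\subsubsection*{Models of Probabilistic Programming}
The categories of \S\ref{sec:models} come from Danos and Ehrhard~\cite{pcoh} and from Dahlqvist and Kozen~\cite{roban}, and the two functors from~\cite{source}. Describing a coherence space by generators and testing operators on a spanning set are standard techniques. Ehrhard and Geoffroy~\cite{cones} obtain a full embedding of substochastic kernels in the continuous setting, using integrable cones.

\appendix

\section{Typing Rules and Denotations of LL}\label{app:rules}

These are the definitions of~\cite{source}, with the evident clause for $\unit$ supplied. They are included so that the table in \S\ref{sec:syntax} and Lemma~\ref{lem:clause} can be checked against them.

\begin{center}
\renewcommand{\arraystretch}{2.6}
\begin{tabular}{c@{\qquad}l}
\toprule
Rule & Denotation\\
\midrule
$x:A\vdash x:A$ & $\id$\\
$\cdot\vdash\unit:1$ & $\id_I$\\
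$\dfrac{\Gamma_1\vdash t:A\qquad\Gamma_2\vdash u:B}{\Gamma_1,\Gamma_2\vdash t\otimes u:A\otimes B}$
 & $\sem t\otimes\sem u$\\
$\dfrac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.\,t:A\lto B}$
 & $\cur\sem t$\\
$\dfrac{\Gamma_1\vdash t:A\lto B\qquad\Gamma_2\vdash u:A}{\Gamma_1,\Gamma_2\vdash t\,u:B}$
 & $(\sem t\otimes\sem u);\ev$\\
$\dfrac{\Gamma_1\vdash t:A\otimes B\qquad\Gamma_2,x:A,y:B\vdash u:C}{\Gamma_1,\Gamma_2\vdash\letin{x\otimes y}tu:C}$
 & $(\id_{\sem{\Gamma_2}}\otimes\sem t);\sem u$\\
$\dfrac{\vec x:\vec\tau\vdash_{\mathrm{MK}}N:\tau\qquad\Gamma_i\vdash t_i:\M\tau_i\ \ (1\le i\le n)}{\Gamma_1,\dots,\Gamma_n\vdash\sample{\vec t}{\vec x}N:\M\tau}$
 & $\big(\bigotimes_i\sem{t_i}\big);\mu^n;\M\sem N$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
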